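\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}

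\title{Invariant random subgroups of diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the invariant random closed subgroups of the groups of smooth, contact, volume-preserving and symplectic diffeomorphisms of a closed manifold. In the first two cases the identity component has only the obvious ones, so all of its non-trivial ergodic probability measure preserving actions are essentially free. In the last two cases the non-trivial ergodic ones are induced from stabilizers of finite sets. Both results come from a double commutator lemma for these groups, which holds even for quasi-invariant measures. We also show that a homogeneous space of such a group which is locally compact, or carries a quasi-invariant measure, comes from a finite subset of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

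Let $M$ be a closed connected smooth manifold of dimension $d\ge 1$. The group $\Diff(M)$ of its $C^\infty$ diffeomorphisms is Polish in the $C^\infty$ topology, and is not locally compact. Its identity component $\Diff_0(M)$ is simple by a theorem of Thurston \cite{Thu}. If $\xi$ is a co-oriented contact structure on $M$, then the identity component $\Cont_0(M,\xi)$ of the contactomorphism group is simple as well \cite{Ryb}.

The purpose of this paper is to determine the invariant random subgroups of these groups and of their volume-preserving and symplectic relatives. Let us explain the terms. The closed subgroups of a Polish group $G$ form a standard Borel space $\Sub(G)$, whose $\sigma$-algebra is generated by the sets $\{H: H\cap O\neq\emptyset\}$ with $O\subseteq G$ open. An \emph{invariant random subgroup} is a conjugation-invariant probability measure on $\Sub(G)$, and we write $\IRS(G)$ for the set of these. Closed normal subgroups and closed subgroups of finite covolume give examples. So does the stabilizer of a random point in any probability measure preserving (p.m.p.) action. The name is from \cite{AGV}, and the definition for Polish groups is due to Jahel and Joseph \cite{JJ}.

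\begin{theorem}\label{thm:free}
Let $G$ be $\Diff_0(M)$ or $\Cont_0(M,\xi)$. Every invariant random subgroup of $G$ is a convex combination of $\delta_{\{\id\}}$ and $\delta_G$. In particular, every non-trivial ergodic p.m.p.\ action of $G$ is essentially free.
\end{theorem}

Such actions do exist: Avraham-Re'em and Roy \cite{AR} constructed a free ergodic p.m.p.\ action of $\Diff(M)$ by means of Poisson processes. Zheng \cite{ZheN} proved the analogue of Theorem~\ref{thm:free} for the Neretin groups, which are locally compact combinatorial counterparts of $\Diff(S^1)$. For the diffeomorphism groups themselves the problem was, as far as we know, open for every $M$, including the circle.

The answer is different for a group $G$ which preserves a volume form or a symplectic form, since the stabilizer of a random finite set is then an invariant random subgroup. We treat the four geometries together under the name \emph{classical groups} (Definition~\ref{def:classical}). These include the full automorphism group of each geometry, its identity component, and the Hamiltonian group $\Ham(M)$. For an open set $U\subseteq M$ we let $G_U$ be the closed subgroup generated by the flows of brackets of fields supported in $U$. The fields in question are arbitrary, contact, exact divergence-free or Hamiltonian, according to the geometry (see Section~\ref{sec:groups}).

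Let $G$ be a classical group of volume or symplectic type. It acts transitively on the space $\Conf_k(M)$ of $k$-point subsets of $M$, and preserves the law $m_k$ of $k$ independent uniform points. Fix $F_k\in\Conf_k(M)$ and consider the Polish group
\[
J_k=\Stab_G(F_k)/G_{M\setminus F_k}.
\]
A measure $\lambda\in\IRS(J_k)$ can be viewed as a $\Stab_G(F_k)$-invariant measure on $\Sub(G)$. For $F=gF_k$ the measure $\lambda_F=g_*\lambda$ therefore depends only on $F$. We set
\[
\Ind_k\lambda=\int_{\Conf_k(M)}\lambda_F\,dm_k(F)\ \in\ \IRS(G).
\]

\begin{theorem}\label{thm:conservative}
Let $G$ be a classical group of volume or symplectic type. Its ergodic invariant random subgroups are $\delta_{\{\id\}}$ and the measures $\Ind_k\lambda$, where $k\ge0$ and $\lambda\in\IRS(J_k)$ is ergodic. No two of them coincide. In particular, for any $\mu\in\IRS(G)$ and $\mu$-almost every non-trivial $H$ there is a finite set $F\subseteq M$ with
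\begin{equation}\label{eq:sandwich}
G_{M\setminus F}\le H\le\Stab_G(F).
\end{equation}
\end{theorem}

\begin{example}
The parameter $\lambda$ cannot be dispensed with. In the volume case, the derivative at the marked point maps $J_1$ onto $\SL_d(\RR)$. Hence every invariant random subgroup of $\SL_d(\RR)$ produces one of $G$. For instance, one may take the stabilizer of a random point $x\in M$ together with a random unimodular lattice in $T_xM$.
\end{example}

\subsection{Quasi-invariant random subgroups}
The double commutator lemma says that a non-trivial normal subgroup of a group of homeomorphisms contains the commutators of all elements supported in some open set. Zheng \cite{ZheR} extended it to invariant random subgroups of countable groups, and asked in \cite{ZheN} how far it remains true for non-discrete groups. We prove it for the classical groups, and for all measures on $\Sub(G)$ whose class is preserved by conjugation. The result thus applies to the stabilizers of any nonsingular action.

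Given $H\in\Sub(G)$, let $\Fix(H)\subseteq M$ be its set of global fixed points, and let $W(H)$ be the union of all open sets $U$ with $G_U\le H$.

\begin{theorem}\label{thm:nonsingular}
Let $G$ be a classical group and $\mu$ a quasi-invariant probability measure on $\Sub(G)$. For $\mu$-almost every $H$, the complement of $W(H)\cup\Fix(H)$ has Hausdorff dimension zero, and
\[
G_{W(H)}\le H\le\{g\in G:\ g\text{ is supported in }\overline{W(H)}\}.
\]
\end{theorem}

\subsection{Homogeneous spaces}
Quasi-invariant measures are the main source of unitary representations of diffeomorphism groups \cite{VGG}. A Polish group carries such a measure itself only if it is locally compact \cite{Mac}. Our method gives a version of this fact for homogeneous spaces.

\begin{theorem}\label{thm:homogeneous}
Let $H$ be a closed subgroup of a classical group $G$. Assume that $G/H$ is locally compact or admits a quasi-invariant probability measure. Then \eqref{eq:sandwich} holds for some finite set $F\subseteq M$.
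\end{theorem}

Orbits of diffeomorphism groups in finite-dimensional complexes were classified by Chen and Mann \cite{CM}, with a similar conclusion. Theorem~\ref{thm:homogeneous} makes no assumption on the dimension. Combined with Theorem~\ref{thm:free}, it shows that $\Diff_0(M)$ has no proper closed subgroup of finite covolume.

\subsection{Related results and open directions}
The model for stabilizer rigidity is the theorem of Stuck and Zimmer \cite{SZ} on higher rank simple Lie groups. Outside the locally compact setting, Jahel and Joseph \cite{JJ} proved a theorem of this kind for a class of oligomorphic permutation groups. Their proof relies on open subgroups, and that of \cite{ZheN} on finite quotients of compact open subgroups. A connected group offers neither.

Our proof uses $C^\infty$ regularity in an essential way. We do not know whether Theorem~\ref{thm:free} holds for groups of $C^r$ diffeomorphisms with $1\le r<\infty$. We also leave open the case of non-compact manifolds.

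\subsection{Proof outline}
A non-trivial random subgroup of an uncountable group may contain each given non-trivial element with probability zero, as a random conjugate of a lattice typically does. So we cannot begin by intersecting with a countable subgroup. Instead we use that a probability measure on a Polish space lives on a $\sigma$-compact set, and that compact sets of smooth maps are very small. The proof of Theorem~\ref{thm:nonsingular} has three stages.
\begin{enumerate}
\item At a scale $s$, we perturb the identity independently in about $s^{-d}$ disjoint balls. A positive proportion of these perturbations conjugate some element of $H$ into a fixed compact set. At the relevant precision, that set has only $2^{s^{-o(1)}}$ elements. The pigeonhole principle now produces many elements of $H$ close to the identity.
\item Commutators of these elements isolate a single ball. In all but $s^{-o(1)}$ of the balls, they approximate a very short flow of any triple bracket supported there.
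\item The exceptional balls change with $s$. We use the elements found at one scale to steer a given point away from the exceptional balls of the next. In the limit, $H$ contains whole flows.
\end{enumerate}
Theorems~\ref{thm:free} and~\ref{thm:conservative} then follow from a description of the invariant random closed subsets of $M$.

Counting arguments that force a random subgroup to contain a large subgroup appear in \cite{ZheN} for alternating groups, and in Atar and Levit \cite[Section 5]{AL} for finite special linear groups. The use of many disjoint balls against a bound on codimension appears in \cite{CM}. Producing flows in the closure of a group from elements close to the identity is a known technique, see for example \cite{Nak,Reb}. We do not rely on results from these papers.

\subsection{Organization}
Section~\ref{sec:groups} introduces the classical groups and the analytic estimates. Stages (1) and (2) occupy Section~\ref{sec:pigeonhole}, and stage (3) occupies Section~\ref{sec:flows}. Section~\ref{sec:sets} deals with invariant random closed sets and is independent of these two. Theorems~\ref{thm:free}, \ref{thm:conservative} and~\ref{thm:nonsingular} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:homogeneous} in Section~\ref{sec:homogeneous}.

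\subsection{Standing assumptions and notations}
Measures are Borel, and actions are Borel actions on standard Borel spaces. We fix an embedding $M\subseteq\RR^q$ and use the induced Riemannian metric, with open balls $B(x,s)$. Diffeomorphisms and vector fields are regarded as maps $M\to\RR^q$, so that they can be added. We write $\|\cdot\|_r$ for the $C^r$ norm, $|g|_r=\|g-\id\|_r$, and $\exp X$ for the time-one map of $X$. A compact subset of $M$ is \emph{thin} if for every $\eps>0$ and all small $\delta$ it can be covered by $\delta^{-\eps}$ balls of radius $\delta$. The constant $C$ may change from line to line.

\section{The classical diffeomorphism groups}\label{sec:groups}

\subsection{Potentials}
Each of our four geometries comes with a vector bundle over $M$, whose smooth sections we call \emph{potentials}, and with a linear differential operator $D$ from potentials to vector fields.
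\begin{itemize}
\item \emph{Smooth type.} Potentials are vector fields and $Df=f$.
\item \emph{Contact type.} Here $d\ge3$ and $\xi$ is a co-oriented contact structure. Potentials are sections of $TM/\xi$, and $Df$ is the unique contact field projecting to $f$.
\item \emph{Volume type.} Here $d\ge2$ and $\varpi$ is a volume form. Potentials are $(d-2)$-forms, and $\iota_{Df}\varpi=df$.
\item \emph{Symplectic type.} Here $\varpi$ is a symplectic form. Potentials are functions, and $\iota_{Df}\varpi=df$.
\end{itemize}
The operator $D$ has order zero in the first case and order one in the others. At no point of $M$ does its principal symbol vanish identically, and the fields $Df$ span every tangent space. Diffeomorphisms preserving the geometry act on potentials and commute with $D$. The flow of $Df$ preserves the geometry, so
\begin{equation}\label{eq:bracket}
[Df,Df']=D(L_{Df}f'),
\end{equation}
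where $L$ is the Lie derivative. A \emph{standard chart} means an arbitrary chart in the smooth case, a chart in which $\xi=\ker(dz-\sum y_i\,dx_i)$ in the contact case, and a chart in which $\varpi$ has constant coefficients otherwise.

\begin{definition}\label{def:classical}
A \emph{classical group} is a closed subgroup $G\le\Diff(M)$ which preserves one of these geometries and contains $\exp Df$ for every potential $f$.
\end{definition}

The group $\Ham(M)$ qualifies because it is closed \cite{Ono}. From now on $G$ is a fixed classical group. For an open set $U$ let $\fg_U$ be the linear span of the brackets $[Df,Df']$ with $f,f'$ supported in $U$, and let $G_U$ be the closed subgroup generated by $\exp\fg_U$. We call
\[
X(f_1,f_2,f_3)=[[Df_1,Df_2],Df_3]
\]
an \emph{elementary field over $U$} if the three potentials are supported in $U$. It lies in $\fg_U$ by \eqref{eq:bracket}.

\begin{lemma}\label{lem:local}
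The elementary fields over $U$ span $\fg_U$, and their values span $T_yM$ for every $y\in U$. If $U=\bigcup U_i$ is an open cover then $\fg_U=\sum\fg_{U_i}$.
\end{lemma}

\begin{proof}
Let $f,f'$ be supported in $U$. Take a finite partition of unity $(\psi_i)$ on the support of $f'$ subordinate to the cover, and functions $\chi_i$ supported in $U_i$ and equal to $1$ near the support of $\psi_i$. Then $[Df,Df']=\sum[D(\chi_if),D(\psi_if')]$. This proves the last assertion.

Take a box around $y$ in a standard chart, contained in $U$. Let $\partial$ be a coordinate field, namely $\partial_z$ in the contact case. On the box, $\partial=Df_1$ for some $f_1$, and the equation $L_\partial f_2=f$ is solved by integration. Cut $f_1$ and $f_2$ off inside the box. By \eqref{eq:bracket} we get $Df=[Df_1,Df_2]$ near $y$. Hence $\fg_U$ spans $T_yM$. Moreover, $[Df,D(\psi_if')]$ is elementary over $U$ whenever the partition of unity is fine enough. The lemma follows.
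\end{proof}

\subsection{Diffeomorphisms close to the identity}
To first order, products and commutators of diffeomorphisms are sums and brackets of vector fields. We need this in the following form.

\begin{lemma}\label{lem:calculus}
Given $r\ge1$ and $T\ge 1$, there are $c,C>0$ with the following properties.
\begin{enumerate}
\item If $\sigma=\sum_{j=1}^n|g_j|_r\le c$ and $g=g_1^{\epsilon_1}\cdots g_n^{\epsilon_n}$ with $\epsilon_j=\pm1$, then
\[
|g|_r\le C\sigma\quad\text{and}\quad\Big\|g-\id-\sum\epsilon_j(g_j-\id)\Big\|_{r-1}\le C\sigma^2.
\]
\item If $|k^{\pm1}|_{r+2}\le T$ and $|g|_r\le c$, then every vector field $X$ satisfies
\[
\|kgk^{-1}-\id-k_*X\|_r\le C\big(\|g-\id-X\|_r+|g|_r^2\big).
\]
\item If $\|X\|_{r+1}\le c$ then $\|\exp X-\id-X\|_r\le C\|X\|_{r+1}^2$.
\item Let $0<\alpha,\beta\le\eta\le c$ and $\|X\|_{r+2},\|Y\|_{r+2}\le T$. If $\|g-\id-\alpha X\|_{r+2}\le T\alpha\eta$ and $\|h-\id-\beta Y\|_{r+2}\le T\beta\eta$, then
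\[
\|hgh^{-1}g^{-1}-\id-\alpha\beta[X,Y]\|_r\le C\alpha\beta\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend smooth maps $\varphi$ from $M$ to $\RR^q$ using a fixed tubular projection and cutoff. For $r\ge 0$ and $g,g'$ bounded in $C^r$, the chain rule and Taylor's formula give
\begin{gather}
\|\varphi\circ g\|_r\le C\|\varphi\|_r,\qquad
\|\varphi\circ g-\varphi\circ g'\|_r\le C\|\varphi\|_{r+1}\|g-g'\|_r,\label{eq:chain}\\
\|\varphi\circ g-\varphi-d\varphi(g-\id)\|_r\le C\|\varphi\|_{r+2}|g|_r^2.\label{eq:taylor}
\end{gather}
For a single inverse, (1) follows from the inverse function theorem, the identity $g^{-1}-\id=-(g-\id)\circ g^{-1}$ and \eqref{eq:chain}. So we may take all $\epsilon_j=1$. Then $g-\id=\sum(g_j-\id)\circ g_{j+1}\cdots g_n$. By induction the partial products stay within $C\sigma\le1$ of the identity in $C^r$, and both estimates follow from \eqref{eq:chain}.

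For (2), apply \eqref{eq:taylor} to $\varphi=k$ and compose on the right with $k^{-1}$. For (3), apply \eqref{eq:chain} to $\exp tX-\id=\int_0^tX\circ\exp uX\,du$. For (4), write
\[
hg-gh=\big((h-\id)\circ g-(h-\id)\big)-\big((g-\id)\circ h-(g-\id)\big).
\]
By \eqref{eq:taylor} this is within $C\alpha\beta\eta$ of $\alpha\beta(dY(X)-dX(Y))=\alpha\beta[X,Y]$. Now compose on the right with $(gh)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $r\ge1$, and let $\tau_n>0$ tend to zero. If $\|h_n-\id-\tau_nX\|_r=o(\tau_n)$, then $h_n^{\lfloor t/\tau_n\rfloor}\to\exp tX$ in $C^r$ for every $t>0$.
\end{lemma}

\begin{proof}
Drop the index $n$. Put $g=\exp\tau X$ and $\Delta_j=\|h^j-g^j\|_r$. We have
\[
h^{j+1}-g^{j+1}=(h-g)\circ h^j+(h^j-g^j)+\big((g-\id)\circ h^j-(g-\id)\circ g^j\big).
\]
By \eqref{eq:chain}, $\Delta_{j+1}\le(1+C\tau)\Delta_j+o(\tau)$ as long as $\Delta_j\le1$ and $j\tau\le t$. Hence $\Delta_j=o(1)$ for $j\le t/\tau$.
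\end{proof}

\begin{lemma}\label{lem:W}
Let $H\in\Sub(G)$. The set $W(H)$ is $H$-invariant, the $H$-orbits in it are open, and $G_{W(H)}\le H$.
\end{lemma}

\begin{proof}
Invariance holds because $gG_Ug^{-1}=G_{gU}$. The vector fields whose flows lie in $H$ form a linear space, by Lemma~\ref{lem:euler} applied to $\exp\tau X\exp\tau Y$. The other two claims now follow from Lemma~\ref{lem:local}.
\end{proof}

\subsection{Finite approximations}\label{sub:finite}
We shall use three standard facts.

\emph{Cutoffs.} For each $0<s\le1$ fix a maximal $s$-separated set $\{x_i\}\subseteq M$. It has at most $Cs^{-d}$ points. Fix a partition of unity $(\psi_i)$ with $\psi_i$ supported in $B(x_i,2s)$, and functions $\chi_i$ equal to $1$ on $B(x_i,2s)$ and supported in $B_i=B(x_i,3s)$. These can be chosen with $C^r$ norms at most $C_rs^{-r}$. The indices can be colored with $Q$ colors, where $Q$ is independent of $s$, so that balls $B_i$ of the same color are disjoint.

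\emph{Eigenfunction expansions.} Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of eigensections of a Laplacian on the bundle of potentials, ordered by eigenvalue. Write $c_a(f)$ for the coefficients of $f$ in this basis, so $|c_a(f)|\le C\|f\|_0$. By Weyl's law and the Sobolev inequality, for every $r$ there are $r^*$ and $C$ such that
\begin{equation}\label{eq:eigen}
\|\phi_a\|_r\le Ca^{r+1}\quad\text{and}\quad\Big\|f-\sum_{a\le p}c_a(f)\phi_a\Big\|_r\le\frac{C}{p}\|f\|_{r^*}
\end{equation}
for all $a$, $p$ and $f$.

\emph{Entropy.} The unit ball of $C^{r+l}(M)$ can be covered by $2^{C\delta^{-d/l}}$ sets of $C^r$ diameter at most $\delta$ \cite{KT}. A compact set $K\subseteq G$ is bounded in every $C^{r+l}$. So for all $r$ and $\eps>0$, and all small $\delta$, it can be covered by $2^{\delta^{-\eps}}$ sets of $C^r$ diameter at most $\delta$.

\section{A random diffeomorphism and the pigeonhole principle}\label{sec:pigeonhole}

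A \emph{scale} is a number $s=2^{-n}$ with $n\ge1$. The next definition describes a subgroup which, at every small scale and away from a few points, approximately contains the short flows of all elementary fields.

\begin{definition}\label{def:saturated}
A subgroup $H\le G$ is \emph{saturated} over an open set $U$ if there are numbers $\tau=\tau(s)>0$ and finite sets $E(s)\subseteq M$ with the two properties below. We call a point $y$ \emph{$s$-clear} if $B(y,4s)\subseteq U\setminus E(s)$.
\begin{enumerate}
\item For every $A\ge1$ and all small scales $s$ we have $\tau(s)\le s^A$ and $|E(s)|\le s^{-1/A}$.
\item For every $r$ there is $r'$ such that the following holds for every $A\ge1$ and all small scales $s$. If $y$ is $s$-clear and $f_1,f_2,f_3$ are potentials supported in $B(y,s)$ with $\|f_j\|_{r'}\le s^{-A}$, then some $h\in H$ satisfies
\[
\|h-\id-\tau X(f_1,f_2,f_3)\|_r\le\tau s^A.
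\]
\end{enumerate}
\end{definition}

The aim of this section is the following criterion.

\begin{proposition}\label{prop:pigeonhole}
For every $\sigma$-compact set $\cK\subseteq G$ there is a probability measure $\nu$ on $G$ with the following property. Let $H\in\Sub(G)$ and let $U\subseteq M$ be open. Assume that one of the following holds for all $g$ in a set of positive $\nu$-measure:
\begin{itemize}
\item[(a)] there is $h\in H\cap g\cK g^{-1}$ with $h(U)\cap U=\emptyset$;
\item[(b)] there is $h\in H\cap g\cK$.
\end{itemize}
Then $H$ is saturated over $U$.
\end{proposition}

Case (b) is used only for Theorem~\ref{thm:homogeneous}.

\subsection{Construction of the measure}
Write $\cK$ as an increasing union of compact sets $K_j$. By the entropy bound, we can choose positive integers $R=R(s)$ which tend monotonically to infinity as $s\to0$, so slowly that for all small $s$
\begin{equation}\label{eq:cover}
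K_R\text{ is covered by }2^{s^{-1/R}}\text{ sets of $C^R$ diameter at most }s^{14R^2}.
\end{equation}
At the scale $s$ we put
\[
p=s^{-R},\qquad\rho=p^{-R},\qquad\eta=\rho^7,\qquad Z_{i,a}=\rho\,D(\chi_i\phi_a)\quad(1\le a\le p).
\]
Thus the diameter in \eqref{eq:cover} is $\eta^2$. By \eqref{eq:eigen}, for each $r$ and all small $s$ we have
\begin{equation}\label{eq:Zsmall}
\sum_{a\le p}\|Z_{i,a}\|_r\le C\rho\,s^{-r-1}p^{r+3}\le 1/p.
\end{equation}
Throughout this section, $O(\eps)$ denotes a map whose $C^r$ norm is at most $C_r\eps$, for every $r$ and all sufficiently small $s$. The bounds are uniform in all choices made at the scale $s$.

A \emph{layer} consists of a scale and one of its $Q$ colors. Let $I$ be the set of indices of that color. For $\omega\in(\{0,1\}^p)^I$ put
\[
Z_\omega=\sum_{i,a}\omega_{i,a}Z_{i,a},\qquad\gamma_\omega=\exp(\eta Z_\omega).
\]
The balls $B_i$ with $i\in I$ are disjoint, so $Z_\omega=O(1)$ and $\gamma_\omega=\id+\eta Z_\omega+O(\eta^2)$.

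Enumerate the layers from the coarsest scale to the finest. Choose $\omega_n$ uniformly in the cube of the $n$-th layer, independently for different $n$. We define $\nu$ to be the law of
\[
g=\lim_{n\to\infty}\gamma_{\omega_n}\cdots\gamma_{\omega_2}\gamma_{\omega_1}.
\]
Note that $\eta(s/2)\le\eta(s)/2$. By Lemma~\ref{lem:calculus}(1) the product converges in $G$, uniformly in the choices, so its values form a compact set. For the same reason, the product of all the factors which come after a given layer is $\id+O(\eta)$, where $\eta$ refers to that layer.

\subsection{Dense subsets of a cube}
We regard an element of $(\mathbb Z^p)^n$ as a sequence of $n$ blocks, and write $e_1,\dots,e_p$ for the standard basis of $\mathbb Z^p$.

\begin{lemma}\label{lem:cube}
Let $S\subseteq(\{0,1\}^p)^n$ have density at least $2^{-m}$. Call $i\le n$ \emph{good} if for every $a\le p$ the set $S-S$ contains two vectors with $i$-th block $e_a$, one vanishing in all earlier blocks and one vanishing in all later blocks. Then all but at most $2m$ indices are good.
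\end{lemma}

\begin{proof}
Suppose that the first vector does not exist for some $i$ and $a$. Among the elements of $S$ with given first $i-1$ blocks, no two $i$-th blocks differ by $e_a$. So the $i$-th block takes at most $2^{p-1}$ values. If this happens for $l$ indices then $|S|\le2^{pn-l}$, whence $l\le m$. The second vector is treated by reversing the order.
\end{proof}

\subsection{Saturation}

\begin{proof}[Proof of Proposition~\ref{prop:pigeonhole}]
Put $\kappa=1$ in case (a) and $\kappa=0$ in case (b). There are $j$ and $\theta>0$ such that the assumption holds with probability at least $\theta$ when $\cK$ is replaced by $K_j$. This event is closed, hence measurable.

\emph{Step 1: the pigeonhole principle.} Fix a layer with small $s$. Let $B_1,\dots,B_n$ be those of its balls which lie in $U$, renumbering if necessary. By Fubini's theorem we can freeze all the random choices, other than those belonging to these balls, so that the event holds for a set of $\omega\in(\{0,1\}^p)^n$ of density at least $\theta$. The corresponding diffeomorphisms have the form
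\[
g_\omega=\beta_\omega g_0,\qquad\beta_\omega=w\gamma_\omega w^{-1}=\id+\eta Z_\omega+O(\eta^2),
\]
where $w=\id+O(\eta)$ is the product over the later layers. For each such $\omega$ choose $k_\omega\in K_j$ so that $h_\omega=g_\omega k_\omega g_\omega^{-\kappa}\in H$ is as in the assumption. By \eqref{eq:cover} there is a set $S$ of these $\omega$, of density at least $\theta\,2^{-s^{-1/R}}$, such that
\[
k_\omega-k_{\omega'}=O(\eta^2)\qquad\text{for all }\omega,\omega'\in S.
\]
Apply Lemma~\ref{lem:cube} to $S$. Let $E(s)$ consist of the centers $x_i$ for which $i$ is not good, collected over the $Q$ layers of scale $s$. Put $\tau=2\eta^2$. Then
\[
|E(s)|\le2Q\big(s^{-1/R}+\log_2(1/\theta)\big),
\]
so property (1) of Definition~\ref{def:saturated} holds.

\emph{Step 2: elements of $H$ close to the identity.} Write $h_\omega=\beta_\omega l_\omega\beta_\omega^{-\kappa}$, where $l_\omega=g_0k_\omega g_0^{-\kappa}$. The $h_\omega$ and the $l_\omega$ lie in a compact set independent of $s$, and $l_\omega l_{\omega'}^{-1}=\id+O(\eta^2)$ for $\omega,\omega'\in S$. Let $k$ be one of the elements $h_\omega$ with $\omega\in S$. Then $l_\omega k^{-1}=\id+O(\eta)$ for all $\omega\in S$. Define linear operators on vector fields by
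\[
\Phi Z=Z-\kappa\,k_*Z,\qquad\Psi Z=Z+\kappa\,k_*Z.
\]
They are bounded in every $C^r$ norm, uniformly in $s$. For $\omega,\omega'\in S$, parts (1) and (2) of Lemma~\ref{lem:calculus} give
\begin{equation}\label{eq:difference}
\begin{aligned}
h_\omega h_{\omega'}^{-1}
&=\beta_\omega\cdot l_\omega(\beta_\omega^{-\kappa}\beta_{\omega'}^{\kappa})l_\omega^{-1}\cdot l_\omega l_{\omega'}^{-1}\cdot\beta_{\omega'}^{-1}\\
&=\id+\eta\,\Phi(Z_\omega-Z_{\omega'})+O(\eta^2).
\end{aligned}
\end{equation}
Either $\kappa=0$ or $k(U)\cap U=\emptyset$. So fields $Z,Z'$ supported in $U$ satisfy
\begin{equation}\label{eq:mirror}
[\Phi Z,\Phi Z']=\Psi[Z,Z'],\qquad[\Psi Z,\Phi Z']=\Phi[Z,Z'],\qquad\Phi Z+\Psi Z=2Z.
\end{equation}

\emph{Step 3: isolating a ball.} Let $i$ be good, and abbreviate $Z_a=Z_{i,a}$. By \eqref{eq:difference}, for every $a\le p$ the group $H$ contains elements
\[
\id+\eta\,\Phi(Z_a+V_a^+)+O(\eta^2)\quad\text{and}\quad\id+\eta\,\Phi(Z_a+V_a^-)+O(\eta^2).
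\]
Here $V_a^\pm=O(1)$, the field $V_a^+$ is supported in the balls after $B_i$, and $V_a^-$ in the balls before $B_i$. Since the balls are disjoint,
\[
[Z_a+V_a^+,Z_{a'}+V_{a'}^-]=[Z_a,Z_{a'}]\quad\text{and}\quad[[Z_a,Z_{a'}],V_{a''}^+]=0.
\]
By Lemma~\ref{lem:calculus}(4) and \eqref{eq:mirror}, the group $H$ therefore contains elements
\begin{equation}\label{eq:double}
\id+\eta^2\,\Psi[Z_a,Z_{a'}]+O(\eta^3).
\end{equation}
One more commutator gives elements $\id+\eta^3\Phi[[Z_a,Z_{a'}],Z_{a''}]+O(\eta^4)$. Raise these to the integer power $1/\eta$. By Lemma~\ref{lem:calculus}(1) we obtain elements of $H$ of the form
\begin{equation}\label{eq:triple}
\id+\eta^2\,\Phi[[Z_a,Z_{a'}],Z_{a''}]+O(\eta^3).
\end{equation}

\emph{Step 4: arbitrary elementary fields.} Fix $r$, take $r'\ge r+5$ with $r'\ge(r+3)^*+2$, and let $y,f_1,f_2,f_3$ be as in Definition~\ref{def:saturated}(2). Choose $x_i$ at distance less than $s$ from $y$. Then $B_i\subseteq U$, the index $i$ is good in its layer, and $\chi_i=1$ on $B(y,s)$. Put $f_0=L_{Df_1}f_2$. By \eqref{eq:bracket}, the field $X=X(f_1,f_2,f_3)$ is also equal to $[Df_0,Df_3]$. For $0\le t\le 3$ we have $f_t=\chi_if_t$ and $\|f_t\|_{r'-2}\le Cs^{-2A}$. Define
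\[
Y_t=\sum_{a\le p}\lfloor c_a(f_t)/\rho\rfloor\,Z_a.
\]
For small $s$, the absolute values of these integer coefficients add up to at most $\rho^{-2}$. By \eqref{eq:eigen} and \eqref{eq:Zsmall} we have $\|Y_t-Df_t\|_{r+2}\le Cs^{-2A-r-3}/p$. It follows that both $[Y_0,Y_3]$ and $[[Y_1,Y_2],Y_3]$ are within $s^{-A'}/p$ of $X$ in $C^r$, where $A'$ depends only on $r$ and $A$.

Expand these two brackets multilinearly. Multiplying at most $2\rho^{-6}$ of the elements \eqref{eq:double} and \eqref{eq:triple} and their inverses, we get $h\in H$ with
\[
h=\id+\eta^2\big(\Psi[Y_0,Y_3]+\Phi[[Y_1,Y_2],Y_3]\big)+O(\rho^{-6}\eta^3+\rho^{-12}\eta^4).
\]
The error term is $O(\rho\eta^2)$. The last identity of \eqref{eq:mirror} now gives
\[
\|h-\id-\tau X\|_r\le C\tau(s^{-A'}/p+\rho).
\]
This is at most $\tau s^A$ for small $s$, because $R(s)\to\infty$.
\end{proof}

\section{Flows in saturated subgroups}\label{sec:flows}

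In this section $H$ is a closed subgroup of $G$ which is saturated over $U$. No randomness is involved.

\begin{proposition}\label{prop:flows}
Every compact subset of $U\setminus W(H)$ is thin.
\end{proposition}

A point which is clear at one scale need not be clear at finer scales. The following lemma makes up for this.

\begin{lemma}\label{lem:steer}
For every $\ell\ge1$ there is an integer $b\ge2$ such that the following holds for all small scales $s$. If $y$ is $s$-clear and $j\ge1$, then there is $u\in H$ with $|u^{\pm1}|_\ell\le1$ such that $u(y)$ is $s^{b^j}$-clear.
\end{lemma}

\begin{proof}
It suffices to find $u\in H$ with $|u|_\ell\le s$ such that $u(y)$ is $s^b$-clear. The lemma then follows by iteration and Lemma~\ref{lem:calculus}(1).

By Lemma~\ref{lem:local} and compactness, there are finitely many elementary fields over $M$ such that at each point one of them has length at least one. Take such a field for $y$, cut its potentials off inside $B(y,s)$, and normalize. We obtain $X=X(f_1,f_2,f_3)$ with $|X(y)|=1$, with potentials supported in $B(y,s)$, and with
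\[
\|X\|_\ell\le s^{-a},\qquad\|f_t\|_{\ell'}\le s^{-a}.
\]
Here $\ell'$ corresponds to $\ell$ in Definition~\ref{def:saturated}(2), and the integer $a\ge1$ is independent of $s$ and $y$. By saturation there is $h\in H$ with $\|h-\id-\tau X\|_\ell\le\tau s^{10a}$. Whenever $0\le n\tau\le s^{10a}$, Lemma~\ref{lem:calculus}(1) gives
\[
|h^n|_\ell\le Cs^{9a}\quad\text{and}\quad|h^n(y)-y-n\tau X(y)|\le Cs^{18a}.
\]
Let $n$ run over the multiples of $\lceil s^{17a}/\tau\rceil$ in this range. We get at least $s^{-7a}/2$ points $h^n(y)$, at mutual distances at least $s^{17a}/2$. Put $b=18a$. The balls of radius $4s^b$ around these points are disjoint and lie in $B(y,4s)\subseteq U$. For small $s$ there are more than $|E(s^b)|$ of them, so one of them misses $E(s^b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flows}]
For $r\ge1$ let $H_r$ be the closure of $H$ in $G$ with respect to the $C^r$ topology. These are closed subgroups of $G$, and $H=\bigcap_rH_r$. We first prove the proposition for $H_r$.

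Let $r'$ correspond to $r+1$ in Definition~\ref{def:saturated}(2), and let $b$ be given by Lemma~\ref{lem:steer} for $\ell=r'+r+3$. Fix a scale $s$ small enough for that lemma, and let $V$ be the interior of the set of $s$-clear points. We claim that $G_V\le H_r$.

Let $X=X(f_1,f_2,f_3)$ be elementary over $V$. Put $\sigma=s^{b^j}$ with $j$ large, and $\tau=\tau(\sigma)$. Using the cutoffs of Section~\ref{sub:finite} at the scale $\sigma^2$, write
\[
X=\sum_iX_i,\qquad X_i=X(\chi_if_1,\chi_if_2,\psi_if_3).
\]
There are at most $C\sigma^{-2d}$ non-zero terms, and for large $j$ each of them has $x_i\in V$. Lemma~\ref{lem:steer} provides $u_i\in H$ with $|u_i^{\pm1}|_\ell\le1$ such that $u_i(x_i)$ is $\sigma$-clear. The images under $u_i$ of the three potentials of $X_i$ are supported in $B(u_i(x_i),\sigma)$, and their $C^{r'}$ norms are at most $C\sigma^{-2r'}$. Apply saturation at the scale $\sigma$ with $A=2r'+2d+1$. We get $h_i\in H$ with
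\[
\|h_i-\id-\tau(u_i)_*X_i\|_{r+1}\le\tau\sigma^A.
\]
By parts (2) and (1) of Lemma~\ref{lem:calculus}, the element $h=\prod_iu_i^{-1}h_iu_i\in H$ satisfies
\[
\|h-\id-\tau X\|_r\le C\tau\sigma^{A-2d}+C\tau^2\sigma^{-A'}
\]
for some $A'$ independent of $j$. The right-hand side is $o(\tau)$ as $j\to\infty$. By Lemma~\ref{lem:euler} the flow of $X$ lies in $H_r$. Such fields span $\fg_V$, and the fields whose flows lie in $H_r$ form a linear space. This proves the claim.

Consequently, a compact subset of $U\setminus W(H_r)$ is covered by $|E(s)|$ balls of radius $5s$ for every small scale $s$. So it is thin.

It remains to remove the dependence on $r$. The closed set $M\setminus W(H_r)$ is invariant under $H$, hence under $H_1$. If it met $U\cap W(H_1)$, it would contain an open $H_1$-orbit meeting $U$, by Lemma~\ref{lem:W}. This contradicts thinness. Thus $U'=U\cap W(H_1)$ is contained in $W(H_r)$ for every $r$, and $G_{U'}\le\bigcap_rH_r=H$. We conclude that $U\setminus W(H)=U\setminus W(H_1)$.
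\end{proof}

\section{Invariant random closed sets}\label{sec:sets}

The closed subsets of $M$, including the empty set, form a compact metrizable space on which $G$ acts continuously. We determine its invariant measures.

\begin{proposition}\label{prop:sets}
Let $F$ be a random closed subset of $M$ whose law is $G$-invariant.
\begin{enumerate}
\item In the smooth and contact cases, almost surely $F=\emptyset$ or $F=M$.
\item In the volume and symplectic cases, almost surely $F$ is finite or $F=M$. The group $G$ is transitive on $\Conf_k(M)$, and $m_k$ is the only invariant probability measure there.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $B$ be a small ball around the origin of a standard chart. It is contracted to its center by the radial flow in the smooth case, and by the contact flow $(e^{-t}x,e^{-t}y,e^{-2t}z)$ in the contact case. After cutting off the potential, this flow lies in $G$. Since $G$ is transitive on $M$, for every non-empty open set $B'\subseteq B$ there is $g\in G$ with $gB\subseteq B'$. Hence
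\[
\PP(F\cap B=\emptyset)=\PP(F\cap gB=\emptyset)\ge\PP(F\cap B'=\emptyset).
\]
So almost surely $F$ meets $B'$ whenever it meets $B$. Letting $B'$ run over a countable base, we see that $F\cap B$ is almost surely empty or equal to $B$. Finitely many such balls cover the connected manifold $M$, and (1) follows.

(2) Let $P$ be a closed cube in a standard chart. Divide it into $(10n)^d$ equal closed cubes, and sort these into $10^d$ classes according to their positions modulo $10$.

Every permutation of the cubes in one class is induced by an element of $G$. Indeed, constant fields in the chart have the form $Df$. By cutting off $f$ we can translate one cube along any polygonal path on which it avoids the others, without moving the others. As $d\ge2$, a transposition is achieved by three such moves. Consequently, given that $F$ meets exactly $l$ cubes of a class, these form a uniformly random $l$-element subset of the class.

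Let $V\subseteq P$ be open and non-empty. For large $n$ it contains a proportion at least $\eps>0$ of each class. So the probability that $F$ misses $V$ and meets at least $l$ cubes of some class is at most $10^d(1-\eps)^l$. If $F\cap P$ is infinite, then $F$ meets at least $l$ cubes of some class for all large $n$. Let $n\to\infty$ and then $l\to\infty$. We find that almost surely $F\cap P$ is finite or meets $V$. Thus $F\cap P$ is almost surely finite or equal to $P$. The interiors of finitely many such cubes cover $M$, so by connectedness $F$ is almost surely finite or equal to $M$.

Finally, near any $k$ distinct points, $G$ realizes all $k$-tuples of small translations in standard charts. Hence its orbits in $\Conf_k(M)$ are open, and an invariant measure is locally a constant multiple of $m_k$. The space $\Conf_k(M)$ is connected because $d\ge2$.
\end{proof}

\section{Random subgroups of the classical groups}\label{sec:main}

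We can now prove the main results. We first recall some descriptive set theory.

There are Borel maps $\sigma_n:\Sub(G)\to G$ such that $\{\sigma_n(H)\}_n$ is a dense subset of $H$ for every $H$ \cite[Theorem 12.13]{Kec}. It follows that the conjugation action on $\Sub(G)$ is Borel, and that the sets $\{H:G_U\le H\}$ are Borel. Hence
\[
H\mapsto F(H)=M\setminus W(H)
\]
is an equivariant Borel map to the space of closed sets.

In a Borel action of a Polish group all stabilizers are closed \cite[Theorem 9.17]{Kec}. The set of points whose stabilizer meets a given open set is analytic, so the stabilizer map is universally measurable. Thus p.m.p.\ and nonsingular actions do give rise to invariant and quasi-invariant measures on $\Sub(G)$.

\subsection{The double commutator lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nonsingular}]
Probability measures on a Polish space are tight. So there is a $\sigma$-compact set $\cK\subseteq G$ which, for $\mu$-almost every $H$, contains all the $\sigma_n(H)$. Let $\nu$ be the measure given by Proposition~\ref{prop:pigeonhole}. By quasi-invariance and Fubini's theorem, $\mu$-almost every $H$ has the following property: for $\nu$-almost every $g$, all the $\sigma_n(g^{-1}Hg)$ lie in $\cK$. For such $H$ and $g$ the set $H\cap g\cK g^{-1}$ is dense in $H$.

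Fix such an $H$ and let $y\notin\Fix(H)$. There is an open neighborhood $U$ of $y$ such that some $h\in H$ satisfies $h(\overline U)\cap\overline U=\emptyset$. This condition on $h$ is open, so assumption (a) of Proposition~\ref{prop:pigeonhole} holds for $\nu$-almost every $g$. Hence $H$ is saturated over $U$. By Proposition~\ref{prop:flows}, the set $U\setminus W(H)$ has Hausdorff dimension zero. Countably many such sets $U$ cover $M\setminus\Fix(H)$, which proves the first assertion.

In particular, the open set $M\setminus(\overline{W(H)}\cup\Fix(H))$ is empty. This is the upper bound on $H$. The lower bound is Lemma~\ref{lem:W}.
\end{proof}

\subsection{The smooth and contact cases}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Proposition~\ref{prop:sets}(1), almost surely $F(H)=M$ or $F(H)=\emptyset$. In the first case $H$ is trivial by Theorem~\ref{thm:nonsingular}. In the second case $H$ contains $G_M$. This is a non-trivial normal subgroup of the simple group $G$, so $H=G$. In a p.m.p.\ action, almost every point therefore either has trivial stabilizer or is fixed by $G$.
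\end{proof}

\subsection{The volume and symplectic cases}
By Lemma~\ref{lem:W}, a finite set $F$ satisfies \eqref{eq:sandwich} if and only if $F=F(H)$. What remains is an induction argument. We give it in full, since $G$ has no Haar measure.

\begin{lemma}\label{lem:induction}
The map $\Ind_k$ is an affine bijection from $\IRS(J_k)$ onto the set of $\mu\in\IRS(G)$ for which $|F(H)|=k$ almost surely.
\end{lemma}

\begin{proof}
The measures $\lambda_F$ disintegrate $\Ind_k\lambda$ over the map $H\mapsto F(H)$, and any one of them determines $\lambda$. So $\Ind_k$ is injective, with values in the stated set. Surjectivity is clear for $k=0$, so let $k\ge1$.

Let $\mu$ belong to that set. By Proposition~\ref{prop:sets}(2) it disintegrates as $\mu=\int\mu_F\,dm_k(F)$. For each $g\in G$ we have $g_*\mu_F=\mu_{gF}$ for almost every $F$. Choose a continuous family $g_t\in G$, indexed by small $t\in(\RR^d)^k$ and with $g_0=\id$, which acts near the $k$ points of $F_k$ by the translations $t$ in standard charts. By Fubini's theorem there is $F'$ close to $F_k$ such that $\mu_{F'}$ is concentrated on $\{H:F(H)=F'\}$ and
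\[
\mu_{g_tF'}=(g_t)_*\mu_{F'}\qquad\text{for almost every }t.
\]
Let $g\in\Stab_G(F')$. For small $t$ we have $gg_tF'=g_{t'}F'$, where $t\mapsto t'$ is a local diffeomorphism fixing $0$. For almost every small $t$, the element $g_{t'}^{-1}gg_t$ then preserves $\mu_{F'}$. These elements tend to $g$ as $t\to0$. The stabilizer of $\mu_{F'}$ is closed, because $G$ acts in a Borel way on the probability measures on $\Sub(G)$. So $g$ preserves $\mu_{F'}$.

It follows that $\mu_{F'}=\lambda_{F'}$ for some $\lambda\in\IRS(J_k)$, and that $\mu_F=\lambda_F$ almost everywhere in a neighborhood of $F'$. Countably many translates of this neighborhood cover $\Conf_k(M)$. Hence $\mu=\Ind_k\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conservative}]
Let $\mu\in\IRS(G)$. By Proposition~\ref{prop:sets}(2) and Theorem~\ref{thm:nonsingular}, almost surely $F(H)$ is finite or $H$ is trivial. This gives \eqref{eq:sandwich}. Condition on the invariant events $\{H=\{\id\}\}$ and $\{|F(H)|=k\}$, and apply Lemma~\ref{lem:induction}. We see that $\mu$ is a countable convex combination of $\delta_{\{\id\}}$ and measures $\Ind_k\lambda_k$, one for each $k$. The weights, and the $\lambda_k$ which have positive weight, are determined by $\mu$. The ergodic measures are the extreme points, and their description follows.
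\end{proof}

\section{Homogeneous spaces of the classical groups}\label{sec:homogeneous}

The method of Sections~\ref{sec:pigeonhole} and~\ref{sec:flows} gives \eqref{eq:sandwich} with a thin set $F$. To see that $F$ is finite we need one more lemma, which says that the orbit of an infinite thin set is far from compact. In this section $O(\cdot)$ has its usual meaning.

\begin{lemma}\label{lem:infinite}
Let $F\subseteq M$ be an infinite thin compact set, and let $\mathcal O$ be a neighborhood of the identity in $G$. There are random elements $g_n\in\mathcal O$ such that
\[
\PP(g_nF'\in KF')\to0
\]
for every $F'\in GF$ and every compact $K\subseteq G$. Here $KF'$ is the family of sets $\{kF':k\in K\}$.
\end{lemma}

\begin{proof}
Choose $r\ge2$ such that $\mathcal O$ contains a $C^r$ neighborhood of the identity. It suffices to construct $g_n$ for large $n$, with $|g_n|_r\to0$ uniformly. We distinguish two cases.

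\emph{Case 1: there are $h_n\in\Stab_G(F)$ with $|h_n|_1\to0$, none of which fixes $F$ pointwise.} Put $a=r+7$, and let $N$ be an integer to be chosen below. Take $z_n\in F$ with $t_n=|h_n(z_n)-z_n|>0$. The Lipschitz constant of $h_n-\id$ tends to zero. So for large $n$ the points $z_n,h_nz_n,\dots,h_n^{N-1}z_n$ of $F$ have mutual distances between $t_n/2$ and $2Nt_n$.

Use the cutoffs of Section~\ref{sub:finite} for $s=t_n^2$. From a fixed finite list of potentials, choose $f_i$ with $|Df_i|\ge1$ on $B(x_i,s)$, and put $X_i=D(\chi_if_i)$. Let
\[
g_n=\exp\Big(s^a\sum_i\theta_iX_i\Big),
\]
where the $\theta_i$ are independent and uniform in $[0,1]$. Then $|g_n|_r\to0$.

Fix $F'$ and $K$. The set $F'$ contains points $y_1,\dots,y_N$ whose mutual distances are comparable to $s^{1/2}$. By Lemma~\ref{lem:calculus}(3),
\[
g_n(y_l)=y_l+s^a\sum_i\theta_iX_i(y_l)+O(s^{a+1}).
\]
For each $l$ some $X_i$ has length at least one at $y_l$ and vanishes at the other $N-1$ points. So the tuple $(g_n(y_l))_l$ falls into any given ball of radius $O(s^{a+1})$ with probability $O(s^N)$.

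If $g_nF'=kF'$ with $k\in K$, then this tuple equals $(k(y_l'))_l$ for some $y_l'\in F'$ at mutual distances $O(s^{1/2})$. Up to an error $O(s^{a+1})$, such a tuple is determined by two pieces of data. The first consists of the points nearest to the $y_l'$ in a fixed minimal $s^{a+1}$-net of $F'$. The second consists of the Taylor coefficients of order at most $2a+1$ of the extension of $k$ to $\RR^q$, taken at the first of those points and rounded to multiples of $s^{a+1}$. As $F'$ is thin, there are at most $s^{-1}$ possibilities for the first when $n$ is large. There are $O(s^{-N_0})$ for the second, where $N_0$ depends only on $a$ and $q$. Choosing $N=N_0+2$ we obtain $\PP(g_nF'\in KF')=O(s)$.

\emph{Case 2: every element of $\Stab_G(F)$ which is $C^1$-close enough to the identity fixes $F$ pointwise.} The same then holds for every $F'\in GF$. Fix $F'$ and $K$. Suppose that $gF'=kF'$, where $k\in K$ and $|g|_r$ is small. By compactness, $k$ is close to some $k_0\in K\cap\Stab_G(F')$. Then $g^{-1}kk_0^{-1}$ preserves $F'$ and is $C^1$-close to the identity. So $g=kk_0^{-1}$ on $F'$.

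Let $y$ be an accumulation point of $F'$. In a chart around $y$, let $v$ be a unit vector which is a limit of directions from $y$ to points of $F'$ tending to $y$. If a smooth map $\varphi$ vanishes on $F'$ and has zero $r$-jet at $y$, then $\partial_v^{r+1}\varphi(y)=0$ by Taylor's formula. So on maps vanishing on $F'$, this derivative is a linear function of the $r$-jet at $y$. Apply this to $\varphi=g-kk_0^{-1}$. We conclude that
\[
|\partial_v^{r+1}g(y)|\le C
\]
with $C$ independent of $g$. It is therefore enough to find $g_n$ such that $|g_n|_r\to0$ and $|\partial_v^{r+1}g_n(y)|\to\infty$ in probability, for every $y$ and every $v\ne0$.

Let $e\in\{0,1\}$ be the order of $D$ and $\sigma_D$ its principal symbol. By compactness there are finitely many pairs $(u,f)$, each consisting of a function and a potential, such that for every $y$ and $v\neq0$ one of them has $du(v)\ne0$ and $\sigma_D(du)f\ne0$ at $y$. Put $g_n=\exp X_n$, where
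\[
X_n=n^{-r-e-1/2}\sum_{(u,f)}D\big((\theta_{u,f}\cos nu+\theta'_{u,f}\sin nu)f\big)
\]
and the coefficients are independent and uniform in $[0,1]$. Then $\|X_n\|_l=O(n^{l-r-1/2})$ for every $l$. By the chain rule and Gronwall's inequality, $|\exp tX_n|_l=O(n^{l-r-1/2})$ for $l\le r+1$ and $0\le t\le1$. In particular $|g_n|_r\to0$. Using the chain rule again, $X_n\circ\exp tX_n-X_n$ is bounded in $C^{r+1}$. Integrating over $t$ gives
\[
\partial_v^{r+1}g_n(y)=\partial_v^{r+1}X_n(y)+O(1).
\]
The first term on the right is linear in the random coefficients. By the choice of the pairs, one of the coefficients multiplies a vector of length at least $n^{1/2}/C$. So the left-hand side tends to infinity in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Under either assumption there are a probability measure $m$ on $G/H$ and a $\sigma$-compact subgroup $\cK\le G$ such that
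\begin{equation}\label{eq:conull}
m(g\cK H/H)=1\qquad\text{for all }g\in G.
\end{equation}
Indeed, $G\to G/H$ is an open surjection of Polish spaces, so every compact subset of $G/H$ is the image of a compact set. If $G/H$ is locally compact, we can thus arrange that $\cK H=G$ and take any $m$. If $m$ is quasi-invariant, we use its tightness.

Let $\nu$ be the measure given by Proposition~\ref{prop:pigeonhole} for $\cK$. By \eqref{eq:conull} and Fubini's theorem, there is $c\in\cK$ such that $g^{-1}c\in\cK H$ for $\nu$-almost every $g$. For these $g$ the subgroup $cHc^{-1}$ meets $g\cK$. So it is saturated over $M$. By Proposition~\ref{prop:flows} the set $F=M\setminus W(H)$ is thin, and by Lemma~\ref{lem:W} it satisfies \eqref{eq:sandwich}.

Push $m$ forward to the orbit $GF$, and write $\cK$ as an increasing union of compact sets $K_j$. The sets
\[
\big\{g\in G:\ m(\{F':gF'\in K_jF\})\ge1/2\big\}
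\]
are closed by Fatou's lemma, and they cover $G$ by \eqref{eq:conull}. By Baire's theorem one of them has an interior point. After a left translation, we obtain a compact set $K$ and a neighborhood $\mathcal O$ of the identity such that
\[
m(\{F':gF'\in KF\})\ge1/2\qquad\text{for all }g\in\mathcal O.
\]
Suppose that $F$ is infinite, and let $g_n$ be given by Lemma~\ref{lem:infinite}. Then
\[
\int\PP(g_nF'\in KF)\,dm(F')\ge1/2\qquad\text{for all }n.
\]
For $F'=gF$ we have $KF=(Kg^{-1})F'$, so the integrand tends to zero pointwise. This contradicts the dominated convergence theorem. Hence $F$ is finite.
\end{proof}

\begin{thebibliography}{VGG75}

\bibitem[AGV14]{AGV} M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag, \emph{Kesten's theorem for invariant random subgroups}, Duke Math. J. 163 (2014), 465--488.

\bibitem[AL26]{AL} N.~Atar and A.~Levit, \emph{Invariant random subgroups of the finitary special linear group over a finite field}, arXiv:2611.03960.

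\bibitem[AR24]{AR} N.~Avraham-Re'em and E.~Roy, \emph{Poissonian actions of Polish groups}, arXiv:2403.19567.

\bibitem[CM19]{CM} L.~Chen and K.~Mann, \emph{Structure theorems for actions of homeomorphism groups}, arXiv:1902.05117.

\bibitem[JJ23]{JJ} C.~Jahel and M.~Joseph, \emph{Stabilizers for ergodic actions and invariant random expansions of non-archimedean Polish groups}, arXiv:2307.06253.

\bibitem[Kec95]{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KT59]{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov, \emph{$\eps$-entropy and $\eps$-capacity of sets in function spaces}, Uspekhi Mat. Nauk 14 (1959), no.~2, 3--86.

\bibitem[Mac57]{Mac} G.~W.~Mackey, \emph{Borel structure in groups and their duals}, Trans. Amer. Math. Soc. 85 (1957), 134--165.

\bibitem[Nak94]{Nak} I.~Nakai, \emph{Separatrices for non solvable dynamics on $\mathbb C,0$}, Ann. Inst. Fourier 44 (1994), 569--599.

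\bibitem[Ono06]{Ono} K.~Ono, \emph{Floer--Novikov cohomology and the flux conjecture}, Geom. Funct. Anal. 16 (2006), 981--1020.

\bibitem[Reb99]{Reb} J.~C.~Rebelo, \emph{Ergodicity and rigidity for certain subgroups of $\Diff^\omega(S^1)$}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 433--453.

\bibitem[Ryb10]{Ryb} T.~Rybicki, \emph{Commutators of contactomorphisms}, Adv. Math. 225 (2010), 3291--3326.

\bibitem[SZ94]{SZ} G.~Stuck and R.~J.~Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. 139 (1994), 723--747.

\bibitem[Thu74]{Thu} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem[VGG75]{VGG} A.~M.~Vershik, I.~M.~Gelfand and M.~I.~Graev, \emph{Representations of the group of diffeomorphisms}, Russian Math. Surveys 30 (1975), no.~6, 1--50.

\bibitem[Zhe19a]{ZheR} T.~Zheng, \emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms}, arXiv:1901.04428.

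\bibitem[Zhe19b]{ZheN} T.~Zheng, \emph{Neretin groups admit no non-trivial invariant random subgroups}, arXiv:1905.07605.

\end{thebibliography}

\end{document}
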